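\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\f}{\mathcal F}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathscr G_K}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Bd}{B_{\operatorname{dR}}}
\newcommand{\BB}{\mathbb B_{\operatorname{dR}}}
\newcommand{\OB}{\mathcal O\mathbb B_{\operatorname{dR,log}}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\rg}{\operatorname{R\Gamma}}
\newcommand{\fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\logdr}{\operatorname{logdR}}
\newcommand{\et}{\operatorname{\acute{e}t}}
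\newcommand{\proket}{\operatorname{prok\acute{e}t}}
\newcommand{\Dc}{D(\operatorname{Mod}_K^{\operatorname{cond}})}
\newcommand{\sot}{\otimes_K^{\blacksquare}}
\newcommand{\dsot}{\otimes_K^{L_\blacksquare}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The cohomology of $\mathbb B_{\operatorname{dR}}$ without the Poincar\'e lemma]{The pro-Kummer \'etale cohomology of $\mathbb B_{\operatorname{dR}}$ without the Poincar\'e lemma}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Shao's comparison between the pro-Kummer \'etale cohomology of $\BB$ and the log de Rham cohomology of a log smooth rigid analytic variety over a discretely valued $p$-adic field. The proof uses neither the period sheaf $\OB$ nor a Poincar\'e lemma. Instead, Tate's theorem on the Galois cohomology of $C(j)$ exhibits the log de Rham complex as a canonical truncation of the cohomology of $\BB^+$ over the ground field. The same method gives the comparison with coefficients in a filtered log connection.
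\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discretely valued extension $K$ of $\Q_p$ whose residue field is perfect. We write $C$ for the completion of an algebraic closure $\bar K$, $\G$ for $\operatorname{Gal}(\bar K/K)$, and $t\in\Bd^+$ for Fontaine's element.

\subsection{Background}

Scholze's proof of the de Rham comparison theorem \cite{Sch13a} resolves $\BB$ by the de Rham complex of a larger period sheaf $\mathcal O\BB$. The logarithmic version $\OB$ is due to Diao, Lan, Liu and Zhu \cite{DLLZb}; see also Li and Pan \cite{LP19}. Bosco \cite{Bos21} used condensed mathematics to compute the cohomology of $\BB$ on smooth varieties that need not be proper, and Shao \cite{Sha25} extended this to log smooth varieties.

These proofs have four steps in common. One constructs the larger sheaf and its connection, identifies it locally with a ring of power series, deduces a Poincar\'e lemma, and computes the cohomology of its graded pieces, which are locally polynomial algebras over $\Oh$. For trivial log structures, Guo and Li \cite{GL21} have recast the construction and the Poincar\'e lemma in terms of derived de Rham cohomology.

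\subsection{The comparison theorem}

We prove the main theorem of \cite{Sha25} without these four steps.

\begin{thm}[{\cite[Theorem 1.2]{Sha25}}]\label{main}
Let $X$ be an fs log smooth rigid analytic variety over $K$.

(i) There is a natural $\G$-equivariant quasi-isomorphism in $\Dc$, compatible with the filtrations,
$$\rg_{\proket}(X_C,\BB)\simeq\rg(X,\Omega_X^{\bullet,\log}\sot\Bd).$$

(ii) If $X$ is connected and paracompact, then for every $r\in\Z$ there is a natural $\G$-equivariant quasi-isomorphism in $\Dc$
$$\rg_{\proket}(X_C,\fil^r\BB)\simeq\fil^r\big(\rg_{\logdr}(X)\dsot\Bd\big).$$
\end{thm}

The idea is to take cohomology over $K$ before passing to $C$. On an affinoid $U$ with a toric chart, the group $H^b(U_C,\Oh(i))$ is a sum of copies of $\mathcal O(U)\hot_KC(i-b)$. By Tate's theorem only $b=i$ contributes to the cohomology of $U$. So the cohomology of $\gr^i\BB^+=\Oh(i)$ on $U$ begins in degree $i$, where it equals $\Omega^{i,\log}(U)$. For any complete filtered complex whose $i$-th graded piece begins in degree $i$, these lowest cohomology groups form a complex that maps canonically to the given one. We obtain
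$$\Omega^{\bullet,\log}(U)\longrightarrow\rg_{\proket}(U,\BB^+)\longrightarrow\rg_{\proket}(U_C,\BB).$$
The $\Bd$-linear extension of this map is the comparison map. On graded pieces it is the description of $H^b(U_C,\Oh(i))$ from which we started.

The proof is complete at the end of Section \ref{seccomp}. Section \ref{seccoeff} proves the version with coefficients, \cite[Theorem 4.6]{Sha25}. There $\OB$ occurs in the statement, and we use its local description only to unwind the definition of the coefficient sheaf. We do not treat the separate results of \cite[\S5]{Sha25} on varieties defined over $C$.

\subsection{Relation to earlier work}

The individual ingredients are known. Proposition \ref{geom} is the toric computation of Faltings \cite{Fal88}, as in \cite[Lemma 5.5]{Sch13a} and \cite[\S6.1]{DLLZa}; the earlier proofs need it as well. Kummer classes describe the Hodge--Tate map in \cite[Lemma 3.24]{Sch13b}. The de Rham differential is recognized as a Bockstein map in \cite{BMS18} and \cite{BS22}, and in logarithmic settings in \cite[\S5.2]{Sha25} and \cite{DDY26}. Lemma \ref{trunc} is Deligne's d\'ecalage \cite[1.3.3]{Del71}, or truncation for Beilinson's $t$-structure \cite[Theorem 5.4]{BMS19}. The two lattices of Section \ref{seccoeff} come from \cite[Proposition 7.9]{Sch13a}.

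The closest constructions are the following. Le Bras \cite{LB18}, Bosco \cite{Bos23} and Shao apply the d\'ecalage $L\eta_t$ to the cohomology of period sheaves over $C$. Dospinescu and Nizio{\l} \cite{DN26} start from Bosco's theorem and recover de Rham cohomology by taking Galois cohomology. Our observation is that Galois descent followed by d\'ecalage \emph{constructs} the comparison map, so that the theorem follows from the cohomology of $\Oh$ alone.

\subsection*{Notation and conventions}

As in \cite{Sha25}, rigid analytic varieties are separated, $K$ has the trivial log structure, and condensed sets are taken with respect to a fixed cut-off cardinal. The log structure of $X$ is $\alpha:\mathcal M\to\mathcal O_X$. We abbreviate $\Omega_X^{i,\log}$ to $\Omega^i$, and $\delta:\mathcal M\to\Omega^1$ is the logarithmic derivative.

We identify a topological vector space with its condensed version. The derived category of solid $K$-vector spaces is a full subcategory of $\Dc$, stable under limits and colimits. Fr\'echet spaces over $K$ embed exactly and fully faithfully in solid $K$-vector spaces. They are flat for $\sot$, and on them $\sot$ is the completed projective tensor product $\hot_K$. For these facts see \cite[Appendix A]{Bos21}.

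Derived categories are $\infty$-categories, and tensor products carry the tensor product filtration. A filtered object $F^\star$ is \emph{complete} if $R\varprojlim_rF^r=0$. A map of complete filtered objects that is a quasi-isomorphism on all graded pieces is one on every $F^r$.

\section{Logarithmic de Rham cohomology}\label{secdr}

This section collects what we need about coherent cohomology. From now on, $X$ is an fs log smooth rigid analytic variety over $K$.

\begin{defn}
An affinoid fs log adic space $U=\Spa(R,R^+)$ is \emph{small} if it has a toric chart. This means a strictly \'etale map $U\to\Spa(K\langle P\rangle,\mathcal O_K\langle P\rangle)$, with $P$ a sharp fs monoid, that is a composite of rational embeddings and finite \'etale maps.
\end{defn}

Small affinoids form a basis of $X_{\et}$ by \cite[Proposition 3.1.10]{DLLZa}. Given a chart, we write $T^a$ for the monomial attached to $a\in P$, and we choose a basis $a_1,\dots,a_n$ of $P^{\gp}$. Then $\Omega^1(U)$ is free over $R$ on $\delta(a_1),\dots,\delta(a_n)$ by \cite[Proposition 3.2.25, Theorem 3.3.17]{DLLZa}.

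A \emph{filtered log connection} is a vector bundle $\E$ with an integrable log connection $\nabla$ and a separated exhaustive decreasing filtration by local direct summands, satisfying Griffiths transversality. Its de Rham complex $\DR(\E)=\E\otimes\Omega^\bullet$ is filtered by the subcomplexes $\fil^{r-\bullet}\E\otimes\Omega^\bullet$, and $\rg_{\logdr}(X,\E):=\rg(X,\DR(\E))$. Theorem \ref{main} concerns $\E=\mathcal O_X$.

\begin{lem}\label{coherent}
(i) Let $\f$ be a vector bundle on $X$, and let $W$ be a Fr\'echet space or $\Bd$. For every affinoid $V\in X_{\et}$ we have $\rg(V,\f\sot W)=\f(V)\sot W$, in both the analytic and the \'etale topology.

(ii) If $X$ is connected and paracompact and $\E$ is a filtered log connection, the natural map
$$\fil^r\big(\rg_{\logdr}(X,\E)\dsot\Bd\big)\to\rg\big(X,\fil^r(\DR(\E)\sot\Bd)\big)$$
is a quasi-isomorphism for all $r\in\Z$.
\end{lem}

\begin{proof}
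(i) The augmented \v Cech complex of $\f$ for a finite affinoid \'etale cover of $V$ is an exact complex of Banach spaces, by Tate acyclicity in its \'etale form \cite[\S3.2]{dJvdP96}. It stays exact after tensoring with the flat module $W$.

(ii) Since $X$ is connected, the filtered complex $\DR(\E)$ is a finite successive extension of vector bundles $\f$, each placed in one degree and with one filtration jump. So it is enough to prove that $\rg(X,\f)\dsot W=\rg(X,\f\sot W)$ for the Fr\'echet spaces $W=t^j\Bd^+$. Choose an affinoid cover in which each member meets finitely many others. It is countable because $X$ is connected. By (i), both sides are computed by \v Cech complexes for this cover. These agree because $-\hot_KW$ commutes with countable products of Banach spaces.
\end{proof}

\section{Period sheaves}\label{secperiod}

Here we compute the cohomology of the graded pieces of $\BB$ on a small affinoid, first over $C$ and then over $K$.

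\subsection{Definitions}

On $X_{\proket}$ we have the completed structure sheaf $\Oh$ and the sheaves of $K$-algebras $\BB^+\subset\BB$. They are filtered by the powers of the kernel of $\theta:\BB^+\to\Oh$. The homomorphism
\begin{equation}\label{log}
\Z_p(1)\to\fil^1\BB^+,\qquad\epsilon\mapsto\log[\epsilon],
\end{equation}
identifies $\gr^j\BB$ with $\Oh(j)$. There is a multiplicative Teichm\"uller map $[\,\cdot\,]:\varprojlim_{x\mapsto x^p}\Oh\to\BB^+$ with $\theta[(x_0,x_1,\dots)]=x_0$. See \cite[\S2.2]{DLLZb}.

Let $U\in X_{\et}$. As in \cite{Sha25}, we regard $U_C$ as the $\G$-torsor $\varprojlim_LU_L$ over $U$ in $X_{\proket}$, where $L\subset\bar K$ runs over the finite extensions of $K$. For a sheaf $\f$ on $X_{\proket}$, we drop the subscript and write $\rg(U,\f)$ and $\rg(U_C,\f)$ for condensed pro-Kummer \'etale cohomology. Their values on an extremally disconnected set $S$ are the cohomology of $U\times S$ and of $U_C\times S$.

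We use the following three facts.

\smallskip
\noindent\textbf{(A)} (\cite[Proposition 5.3.12, Theorem 5.4.3]{DLLZa}, \cite[Proposition 2.2.4]{DLLZb}.) The log affinoid perfectoid objects $V$ over $X_C$ form a basis of $X_{\proket}$. On such a $V$, the sheaves $\Oh$ and $\BB^+$ have no higher cohomology. The ring $\BB^+(V)$ is $t$-torsion-free and $t$-adically complete, with $\BB^+(V)/t=\Oh(V)$. For $S$ profinite, $V\times S$ is again log affinoid perfectoid and $\Oh(V\times S)=\mathscr C^0(S,\Oh(V))$.

It follows that $R\varprojlim_r\fil^r\BB=0$. Hence $\rg(U,\fil^\star\BB)$ and $\rg(U_C,\fil^\star\BB)$ are complete.

\smallskip
\noindent\textbf{(B)} (\cite[\S6.1, Lemma 6.1.9]{DLLZa}.) Let $U$ be small, with a chosen chart, and let $P_\Q=\bigcup_m\frac1mP$. Adjoining all roots of the monomials gives a log affinoid perfectoid Galois cover $\widetilde U\to U_C$ with group $\Gamma=\operatorname{Hom}(P_\Q^{\gp}/P^{\gp},\mu_\infty)\simeq\widehat\Z^n$, and
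$$R_\infty:=\Oh(\widetilde U)=R\hot_{K\langle P\rangle}C\langle P_\Q\rangle,\qquad\gamma T^a=\gamma(a)T^a.$$

\smallskip
\noindent\textbf{(C)} (Tate \cite[\S3]{Tat67}; see also \cite[\S2]{DN26}.) We have $C^{\G}=K$, and $H^q_{\cont}(\G,C(j))=0$ for all $q\geq0$ and $j\neq0$.

For a $K$-Banach space $W$ with trivial action, it follows that $(W\hot_KC)^{\G}=W$ and that $H^q_{\cont}(\G,W\hot_KC(j))=0$ for $j\neq0$. Indeed, $W\hot_K-$ is exact and commutes with forming continuous cochains.

\begin{defn}
For $m\in\mathcal M(U)$, let $\mathcal T_m$ be the sheaf on $U_{\proket}$ of sequences $(m_k)_{k\geq0}$ in $\mathcal M$ with $m_0=m$ and $m_{k+1}^p=m_k$. It is a $\Z_p(1)$-torsor, because roots exist Kummer \'etale locally and are unique up to roots of unity. The \emph{Kummer class} $\kappa(m)\in H^1(U,\Oh(1))$ is the image of the class of $\mathcal T_m$.
\end{defn}

The map $\kappa$ is a homomorphism and is functorial in $U$. Given a chart, it extends to $P^{\gp}$. The restriction of $\kappa(a)$ to $U_C$ is represented by the homomorphism
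$$\ell_a:\Gamma\to\Z_p(1),\qquad\gamma\mapsto(\gamma(a/p^k))_k.$$

\subsection{Local study of $\Oh$}

In the rest of this section, $U=\Spa(R,R^+)$ is small, with a chosen chart.

\begin{prop}\label{geom}
For $S$ profinite, $b\geq0$ and $j\in\Z$, cup products of Kummer classes give a $\G$-equivariant isomorphism
$$\mathscr C^0\big(S,R\hot_KC(j-b)\big)\otimes_\Z{\textstyle\bigwedge^b}P^{\gp}\xrightarrow{\ \simeq\ }H^b(U_C\times S,\Oh(j)).$$
\end{prop}

\begin{proof}
The map is equivariant because the Kummer classes come from $U$. To prove that it is bijective, we may twist and assume $j=0$. By (A), (B) and the Cartan--Leray spectral sequence, the target is $H^b_{\cont}(\Gamma,\mathscr C^0(S,R_\infty))$.

Write elements of $P_\Q$ as $a=\sum q_ka_k$ with $q_k\in\Q$. Let $N_k\subset C\langle P_\Q\rangle$ be the closed span of those $T^a$ for which $k$ is the first index with $q_k\notin\Z$. Since $P$ is saturated, $P_\Q\cap P^{\gp}=P$. So we have a $\Gamma$-stable decomposition of Banach $C\langle P\rangle$-modules
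$$C\langle P_\Q\rangle=C\langle P\rangle\oplus N_1\oplus\dots\oplus N_n.$$
Fix an isomorphism $\Q/\Z\simeq\mu_\infty$, $q\mapsto\zeta^q$, and define $\gamma_k\in\Gamma$ by $\gamma_k(a)=\zeta^{q_k}$. For $q\notin\Z$ we have $|\zeta^q-1|\geq|p|$, so $\gamma_k-1$ has a continuous $C\langle P\rangle$-linear inverse on $N_k$. It is therefore invertible on $\mathscr C^0(S,R\hot_{K\langle P\rangle}N_k)$. It also acts as zero on the cohomology of this module, as $\Gamma$ is abelian. Hence that cohomology vanishes.

The remaining summand is $Y=\mathscr C^0(S,R\hot_KC)$, on which $\Gamma\simeq\widehat\Z^n$ acts trivially. Its cohomology is $Y\otimes_{\Z_p}\bigwedge^b\operatorname{Hom}_{\cont}(\Gamma,\Z_p)$, via cup products. We conclude because $\ell_{a_1},\dots,\ell_{a_n}$ form a basis of $\operatorname{Hom}_{\cont}(\Gamma,\Z_p(1))$.
\end{proof}

\begin{prop}\label{arith}
Let $i\geq0$. Then $H^q(U,\Oh(i))=0$ for $q<i$, and cup products of Kummer classes give an isomorphism of condensed $R$-modules
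$$R\otimes_\Z{\textstyle\bigwedge^i}P^{\gp}\xrightarrow{\ \simeq\ }H^i(U,\Oh(i)).$$
\end{prop}

\begin{proof}
The \v Cech nerve of $U_C\times S\to U\times S$ has terms $U_C\times\G^q\times S$. Applying Proposition \ref{geom} to the profinite sets $\G^q\times S$, we get the Hochschild--Serre spectral sequence
$$E_2^{qb}=H^q_{\cont}\big(\G,\mathscr C^0(S,R)\hot_KC(i-b)\big)\otimes_\Z{\textstyle\bigwedge^b}P^{\gp}\ \Longrightarrow\ H^{q+b}(U\times S,\Oh(i)).$$
By (C), all rows with $b\neq i$ vanish, and $E_2^{0i}=\mathscr C^0(S,R)\otimes_\Z\bigwedge^iP^{\gp}$.
\end{proof}

\subsection{The Bockstein differential}

Put $A^i(U):=H^i(U,\gr^i\BB^+)=H^i(U,\Oh(i))$. Let $\beta:A^i(U)\to A^{i+1}(U)$ be the connecting map of
$$0\to\gr^{i+1}\BB^+\to\fil^i\BB^+/\fil^{i+2}\BB^+\to\gr^i\BB^+\to0.$$
Since $\BB^+$ is a sheaf of filtered $K$-algebras, $(A^\bullet(U),\beta)$ is a differential graded $K$-algebra. The map $\beta$ is continuous, being a map of condensed modules between Banach spaces.

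\begin{prop}\label{bock}
There is a unique isomorphism of differential graded algebras
$$\varphi:(\Omega^\bullet(U),d)\xrightarrow{\ \simeq\ }(A^\bullet(U),\beta)$$
that is the identity on $R$ and sends $\delta(m)$ to $\kappa(m)$ for all $m\in\mathcal M(U)$. It is independent of the chart, and functorial for all morphisms of small affinoids.
\end{prop}

\begin{proof}
We first show that for $m\in\mathcal M(U)$,
\begin{equation}\label{two}
\beta(\kappa(m))=0,\qquad\beta(\alpha(m))=\alpha(m)\kappa(m).
\end{equation}
The first identity holds because (\ref{log}) lifts $\kappa(m)$ to $H^1(U,\fil^1\BB^+)$. For the second, $\beta(\alpha(m))$ is the class of the $\Oh(1)$-torsor of lifts of $\alpha(m)$ to $\BB^+/\fil^2$. The rule $(m_k)_k\mapsto[(\alpha(m_k))_k]$ maps $\mathcal T_m$ to this torsor. Multiplying $(m_k)_k$ by $\epsilon\in\Z_p(1)$ changes its image by
$$([\epsilon]-1)\,[(\alpha(m_k))_k]\equiv\alpha(m)\log[\epsilon]\pmod{\fil^2}.$$
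So the torsor of lifts is the pushout of $\mathcal T_m$ along $\alpha(m):\Z_p(1)\to\Oh(1)$, which proves (\ref{two}).

By Proposition \ref{arith}, there is an isomorphism $\varphi$ of graded $R$-algebras with $\varphi(\delta(a))=\kappa(a)$ for $a\in P^{\gp}$. The continuous $K$-derivations $\varphi\circ d$ and $\beta$ from $R$ to $A^1(U)$ agree on monomials by (\ref{two}). They therefore agree on $K\langle P\rangle$, and then on $R$, which is \'etale over $K\langle P\rangle$. Since $d\delta(a)=0$ and $\beta\kappa(a)=0$, the Leibniz rule gives $\varphi d=\beta\varphi$ in all degrees.

For any $m\in\mathcal M(U)$ we now have
$$\alpha(m)\varphi(\delta(m))=\varphi(d\alpha(m))=\beta(\alpha(m))=\alpha(m)\kappa(m).$$
The function $\alpha(m)$ is a non-zero-divisor: \'etale locally it is a unit times a monomial, monomials are non-zero-divisors in $K\langle P\rangle$, and \'etale maps are flat. As $A^1(U)$ is free over $R$, we get $\varphi(\delta(m))=\kappa(m)$. Uniqueness and functoriality follow, because $R$ and the $\delta(m)$ generate $\Omega^\bullet(U)$.
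\end{proof}

\section{The pro-Kummer \'etale cohomology of $\BB^+$ and $\BB$}\label{seccomp}

We now assemble the maps $\varphi$ into a filtered map and prove Theorem \ref{main}.

\subsection{Preliminary: d\'ecalage}

The next lemma is a case of \cite[Theorem 5.4]{BMS19}. We give a direct proof.

\begin{lem}\label{trunc}
Let $F=(F^i)_{i\geq0}$ be a complete filtered object of $\Dc$ with $\gr^iF\in D^{\geq i}$ for all $i$. Let
$$H(F):=\big[H^0(\gr^0F)\xrightarrow{\beta}H^1(\gr^1F)\xrightarrow{\beta}H^2(\gr^2F)\to\cdots\big]$$
be the complex of connecting maps, filtered by its stupid truncations $\sigma^{\geq i}$. There is a filtered map $H(F)\to F$, functorial in $F$, whose $i$-th graded piece is the canonical map $H^i(\gr^iF)[-i]=\tau^{\leq i}\gr^iF\to\gr^iF$.
\end{lem}

\begin{proof}
By completeness, $F^j=R\varprojlim_mF^j/F^m$ lies in $D^{\geq j}$. Represent $F$ by a complex $I=F^0I$ with subcomplexes $F^jI$, and put
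$$Z^i:=\{x\in F^iI^i: dx\in F^{i+1}I^{i+1}\},\qquad F^jZ:=Z\cap F^jI.$$
Then $\gr^jZ=\tau^{\leq j}\gr^jI$. Sending $x\in Z^i$ to its class in $H^i(\gr^iI)$ gives filtered chain maps
$$H(F)\longleftarrow Z\hookrightarrow I.$$
By hypothesis, the left map is a quasi-isomorphism on graded pieces. So the cone of $F^jZ\to\sigma^{\geq j}H(F)$ does not depend on $j$. The subcomplex $F^jZ\subset F^jI$ is all of $F^jI$ in degrees less than $j$, so it lies in $D^{\geq j}$. The cone thus lies in $D^{\geq j-1}$ for every $j$, and is zero.

We may therefore invert the left map. The diagram is functorial in $I$, and all three terms preserve filtered quasi-isomorphisms. Hence it defines a natural transformation at the level of filtered derived $\infty$-categories.
\end{proof}

\subsection{The comparison map}

Let $U$ be small. By (A) and Proposition \ref{arith}, Lemma \ref{trunc} applies to $F^i=\rg(U,\fil^i\BB^+)$. By Proposition \ref{bock}, $H(F)$ is $\Omega^\bullet(U)$ with its Hodge filtration. We get filtered $K$-linear maps
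\begin{equation}\label{period}
\Omega^\bullet(U)\to\rg(U,\BB^+)\to\rg(U_C,\BB).
\end{equation}
The object $U_C\times S$ is quasi-compact and quasi-separated \cite[Proposition 5.1.5]{DLLZa}, so the last term is the colimit of the $\rg(U_C,\fil^r\BB)$. These are solid, since they are complete and their graded pieces are solid by Proposition \ref{geom}. The last term is also a filtered $\Bd$-module. Therefore (\ref{period}) extends to a filtered $\Bd$-linear map
$$c_U:\Omega^\bullet(U)\sot\Bd\to\rg(U_C,\BB).$$
This map is functorial in $U$. It is $\G$-equivariant because (\ref{period}) factors through the cohomology of $U$.

\begin{prop}\label{local}
The map $c_U$ is a quasi-isomorphism, and so is $\fil^rc_U$ for every $r\in\Z$.
\end{prop}

\begin{proof}
In degree $i$, the $r$-th filtration step of the source is $\Omega^i(U)\hot_Kt^{r-i}\Bd^+$. Hence the source is complete, and its differential vanishes on graded pieces. The target is complete by (A). On graded pieces we have
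$$\gr^rc_U:\bigoplus_i\Omega^i(U)\hot_KC(r-i)[-i]\to\rg(U_C,\Oh(r)).$$
By Lemma \ref{trunc}, this induces $\omega\otimes x\mapsto x\,\varphi(\omega)$ on $H^i$, which is the isomorphism of Proposition \ref{geom}. So every $\fil^rc_U$ is a quasi-isomorphism, and so is their colimit $c_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\in\Z\cup\{-\infty\}$, where $\fil^{-\infty}$ denotes the whole object. Consider the functors
$$X\mapsto\rg\big(X,\fil^r(\Omega^\bullet\sot\Bd)\big),\qquad X\mapsto\rg(X_C,\fil^r\BB)$$
on log smooth varieties over $K$. By Lemma \ref{coherent}(i), the first may be computed in the \'etale topology, and its value on a small $U$ is $\fil^r(\Omega^\bullet(U)\sot\Bd)$. Both functors are the hypercohomology of bounded below complexes of \'etale sheaves, and small affinoids form a basis. So the value of each on $X$ is the derived limit of its values on the small affinoids $U\to X$. The limit of the maps $\fil^rc_U$ is natural in $X$, equivariant, and compatible with varying $r$. It is a quasi-isomorphism by Proposition \ref{local}. This proves (i), and (ii) follows by Lemma \ref{coherent}(ii).
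\end{proof}

\begin{rem}
This is the same isomorphism as the one given by the Poincar\'e lemma. For Beilinson's $t$-structure, $\Omega^\bullet(U)$ lies in the heart and $\rg(U,\fil^\star\BB^+)$ is coconnective. By \cite[Theorem 5.4]{BMS19}, the space of filtered maps between them is the set of chain maps $\Omega^\bullet(U)\to A^\bullet(U)$. The map coming from the Poincar\'e lemma is multiplicative and is the identity on $R$. The last paragraph of the proof of Proposition \ref{bock} then shows that it induces $\varphi$.
\end{rem}

\section{Cohomology with coefficients}\label{seccoeff}

We finish by extending the argument to a filtered log connection $\E$. Its associated local systems are
$$\M^+:=\fil^0(\E\otimes_{\mathcal O_X}\OB)^{\nabla=0},\qquad\M:=\M^+[1/t],\qquad\fil^r\M:=t^r\M^+.$$
Here $t$ exists only locally on $X_{\proket}$, but the ideal it generates is defined globally.

\begin{thm}[{\cite[Theorem 4.6]{Sha25}}]\label{coeff}
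There is a natural $\G$-equivariant quasi-isomorphism in $\Dc$, compatible with the filtrations,
$$\rg(X_C,\M)\simeq\rg(X,\DR(\E)\sot\Bd).$$
If $X$ is connected and paracompact, it identifies $\rg(X_C,\fil^r\M)$ with $\fil^r(\rg_{\logdr}(X,\E)\dsot\Bd)$ for every $r\in\Z$.
\end{thm}

We work on small affinoids $U$ on which $\E$ has a basis $(e_s)$, with integers $w_s$ such that $\fil^w\E$ is spanned by the $e_s$ with $w_s\geq w$. These $U$ still form a basis of $X_{\et}$.

To unwind the definition of $\M$, we recall the description of $\OB$ over $\widetilde U$ from \cite[Proposition 2.3.15, Corollary 2.3.17, \S2.4]{DLLZb}. We have $\OB^+=\BB^+[[y_1,\dots,y_n]]$, filtered by the powers of $\ker\theta=(t,y_1,\dots,y_n)$. The ring $\fil^0\OB$ is the $t$-adic completion of $\BB^+[y_1/t,\dots,y_n/t]$, and $\fil^r\OB=t^r\fil^0\OB$. The connection is $\sum_j(\partial/\partial y_j)\,\delta(a_j)$. Finally, $y_j=\log\big(T^{a_j}/[(T^{a_j/p^k})_k]\big)$. So $\gamma y_j=y_j-\ell_{a_j}(\gamma)$ for $\gamma\in\Gamma$, where $\Z_p(1)$ is identified with $\Z_pt$ by (\ref{log}).

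Put $\M_0:=(\E\otimes_{\mathcal O_X}\OB^+)^{\nabla=0}$.

\begin{lem}\label{lattice}
(i) Over $\widetilde U$, the $\BB^+$-module $\M_0$ has a basis $(\tilde e_s)$ with $\theta(\tilde e_s)=e_s$ and
$$\fil^r\M=\bigoplus_st^{r-w_s}\BB^+\,\tilde e_s.$$
In particular, $\theta$ identifies $t^i\M_0/t^{i+1}\M_0$ with $\E\otimes\Oh(i)$.

(ii) The connecting map $\E(U)\to H^1(U,\E\otimes\Oh(1))\simeq(\E\otimes\Omega^1)(U)$ of the extension $\M_0/t^2\M_0$ is $\nabla$.
\end{lem}

\begin{proof}
Write $\nabla=\sum_j\nabla_j\,\delta(a_j)$. The $\nabla_j$ commute by integrability. For $e\in\E(U)$, the Taylor series
$$\tilde e:=\sum_{k\in\N^n}\nabla^k(e)\otimes\frac{(-y)^k}{k!}$$
is horizontal and congruent to $e$ modulo $(y_1,\dots,y_n)$. So the $\tilde e_s$ form a basis of $\E\otimes\OB^+$.

Now express $t^{-w_s}\tilde e_s$ in the basis $(t^{-w_u}e_u)$ of $\fil^0(\E\otimes\OB)$. The $k$-th term contributes an element of $\fil^{w_u-w_s+|k|}\OB$ to the $u$-th coordinate. By transversality, this contribution is zero unless $w_u-w_s+|k|\geq0$. So the matrix of coordinates has entries in $\fil^0\OB$. Modulo $t$, only the terms with $w_u=w_s-|k|$ survive, and the matrix is unitriangular. It is therefore invertible, and the $t^{-w_s}\tilde e_s$ form a horizontal basis of $\fil^0(\E\otimes\OB)$. The horizontal sections of both $\OB^+$ and $\fil^0\OB$ are $\BB^+$, so (i) follows.

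By Propositions \ref{geom} and \ref{arith}, we may check (ii) after restriction to $U_C$. There the image of $e$ is represented by the cocycle $\gamma\mapsto\gamma\tilde e-\tilde e$. Substituting $y_j-\ell_{a_j}(\gamma)$ for $y_j$ gives
$$\gamma\tilde e-\tilde e\equiv\sum_j\ell_{a_j}(\gamma)\,\widetilde{\nabla_je}\pmod{t^2\M_0}.$$
The class of this cocycle is $\sum_j\nabla_j(e)\kappa(a_j)$, which corresponds to $\nabla e$ under $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
For $r,i\in\Z$, put $\M^{r,i}:=\fil^r\M\cap t^i\M_0$. Over $\widetilde U$ this equals $\bigoplus_st^{\max(r-w_s,\,i)}\BB^+\tilde e_s$. So for fixed $r$ the filtration $\M^{r,\star}$ is complete, and
$$\M^{r,i}/\M^{r,i+1}=\fil^{r-i}\E\otimes\Oh(i).$$
By Propositions \ref{arith} and \ref{bock}, Lemma \ref{trunc} applies to $F_r:=(\rg(U,\M^{r,i}))_{i\geq0}$, and $H(F_r)$ has terms $(\fil^{r-i}\E\otimes\Omega^i)(U)$.

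For $r\ll0$ we have $\M^{r,i}=t^i\M_0$ for all $i\geq0$. The differential of $H(F_r)$ is then $\nabla$ in degree $0$ by Lemma \ref{lattice}(ii), and in all degrees by the Leibniz rule over $A^\bullet(U)$. For any $r$, functoriality makes $H(F_r)$ a subcomplex of this one, so $H(F_r)=\fil^r\DR(\E)(U)$. Lemma \ref{trunc} thus gives maps
\begin{equation}\label{bifil}
\sigma^{\geq i}\fil^r\DR(\E)(U)\to\rg(U,\M^{r,i}),
\end{equation}
compatible in $r$ and $i$; for $i<0$ we use the inclusion $\M^{r,0}\subset\M^{r,i}$. Compose with $\M^{r,0}\subset\fil^r\M$, restrict to $U_C$, and extend scalars as before. The result is a functorial equivariant filtered map
$$c_{U,\E}:\DR(\E)(U)\sot\Bd\to\rg(U_C,\M),$$
and both filtrations are complete.

It remains to examine the graded pieces. Let $W_w\gr^r\M$ be the image of $\M^{r,r-w}$. Locally it is spanned by the $t^{r-w_s}\tilde e_s$ with $w_s\leq w$. So $W$ is a finite increasing filtration, preserved by multiplication by $t$, with $\gr^W_w\gr^r\M=\gr^w\E\otimes\Oh(r-w)$. On $\gr^r\DR(\E)$ put $W_w:=\sigma^{\geq r-w}$, and extend this filtration linearly over $\gr^\star\Bd$. By (\ref{bifil}), the map $\gr^rc_{U,\E}$ respects $W$. The description of graded pieces in Lemma \ref{trunc} gives
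$$\gr^W_w\gr^rc_{U,\E}=\operatorname{id}_{\gr^w\E(U)}\otimes_R\gr^{r-w}c_U,$$
which is a quasi-isomorphism by Proposition \ref{local}. Hence $c_{U,\E}$ is a quasi-isomorphism on every filtration step, and on their colimit. We conclude as for Theorem \ref{main}, by taking the limit over $U$ and applying Lemma \ref{coherent}(ii).
\end{proof}

\begin{thebibliography}{DLLZ23b}

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BMS19]{BMS19} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[Bos21]{Bos21} G. Bosco, \emph{On the $p$-adic pro-\'etale cohomology of Drinfeld symmetric spaces}, arXiv:2110.10683.

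\bibitem[Bos23]{Bos23} G. Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DDY26]{DDY26} H. Diao, Z. Duan and Z. Yao, \emph{Logarithmic $A_{\mathrm{inf}}$-cohomology, Part II}, arXiv:2609.07737.

\bibitem[DLLZ23a]{DLLZa} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic adic spaces: some foundational results}, in: $p$-adic Hodge theory, singular varieties, and non-abelian aspects, Simons Symposia, Springer, 2023; arXiv:1912.09836.

\bibitem[DLLZ23b]{DLLZb} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023); arXiv:1803.05786.

\bibitem[DN26]{DN26} G. Dospinescu and W. Nizio{\l}, \emph{On the de Rham flip-flopping in dual towers}, arXiv:2603.07869.

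\bibitem[Fal88]{Fal88} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).

\bibitem[GL21]{GL21} H. Guo and S. Li, \emph{Period sheaves via derived de Rham cohomology}, Compos. Math. 157 (2021); arXiv:2008.06143.

\bibitem[dJvdP96]{dJvdP96} J. de Jong and M. van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. 1 (1996).

\bibitem[LB18]{LB18} A.-C. Le Bras, \emph{Overconvergent relative de Rham cohomology over the Fargues--Fontaine curve}, preprint, 2018.

\bibitem[LP19]{LP19} S. Li and X. Pan, \emph{Logarithmic de Rham comparison for open rigid spaces}, Forum Math. Sigma 7 (2019); arXiv:1801.01779.

\bibitem[Sch13a]{Sch13a} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Sch13b]{Sch13b} P. Scholze, \emph{Perfectoid spaces: a survey}, in: Current Developments in Mathematics 2012, International Press, 2013.

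\bibitem[Sha25]{Sha25} X. Shao, \emph{On the pro-Kummer \'etale cohomology of $\mathbb B_{\operatorname{dR}}$}, arXiv:2501.16916.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\end{thebibliography}

\end{document}
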